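\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Stable Self-Similar Collapse and Critical Mass Scaling of Perfect Fluid in N-Dimensional Spherically Symmetric Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The collapsing flat Friedmann-Robertson-Walker (FRW) solution for a perfect fluid with $p=k\rho$, $0<k\le1$, is proved to be nonlinearly stable near its central singularity under smooth spherical perturbations, for all $k$ when $N\ge5$ and for $k>1/9$ when $N=4$. For $N=4$ and $k<1/9$ it is unstable. The perturbed solutions are then joined, without a thin shell, to an outgoing null fluid across a surface that eats into the star at a fixed speed. On an open set of inhomogeneous data these stars are proved to undergo Type II critical collapse. A threshold of codimension one separates complete evaporation from black holes, the solutions on it form asymptotically self-similar naked singularities, and the black hole mass scales with the universal exponent $\gamma=(N-1)(N-3)(1+k)/[(N-3)+(N-1)k]$. The same law holds for open and closed FRW cores, which are not self-similar and had been associated with a mass gap.
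\end{abstract}

\maketitle

\section{Introduction}

Since Choptuik's work \cite{Ch}, many matter fields have been found to show three related phenomena at the threshold of black hole formation \cite{GHM}. The threshold has codimension one, the solutions on it approach a universal self-similar spacetime, and just above it the mass obeys
\begin{equation}
M_{BH}\propto|P-P^*|^{\gamma},
\end{equation}
where $P$ labels a family of initial data and $\gamma$ does not depend on the family. This is called Type II collapse. For a perfect fluid the evidence is numerical \cite{EC,KHA,AG} or comes from an expansion in $1/N$, in which additional growing modes have not been rigorously excluded \cite{CP}. There are theorems on naked singularities for small $k$ \cite{GHJ}, on the stability of Newtonian self-similar collapse \cite{GHJS}, and on scaling at a different threshold, the extremal one \cite{AKU}.

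Villas da Rocha and Wang \cite{VW} approached the problem in $N$ dimensions with exact solutions. They cut an FRW solution along a comoving surface and attached a Vaidya exterior through a thin shell. For the flat solutions (Type A), which have continuous self-similarity (CSS), they obtained arbitrarily small black holes. For curved ones (Type B) they obtained a mass gap. As they noted, their families contain no genuine threshold, and their exponent changes with the parametrization. Their cores are also exactly homogeneous.

To go beyond homogeneous cores one must know whether the Type A solution is stable. For $N=4$, Harada showed that it is unstable to non-smooth kink perturbations when $k\le1/3$ \cite{Ha}. Mitsuda and Tomimatsu computed its smooth modes to first order in $k$ and found a growing one \cite{MT}. They left stability at higher pressure as an open problem. For $k=1$, stability of the FRW singularity is known even without symmetry \cite{RS}.

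In this paper we prove two results. Theorem 1 decides the nonlinear spherical stability of the Type A solution for all $N\ge4$ and $0<k\le1$, except at the single point $(N,k)=(4,1/9)$. Theorem 2 establishes all three features of Type II collapse for stars with a radiating surface, on an open set of data, with
\begin{equation}\label{gamma}
\gamma=\frac{(N-1)(N-3)(1+k)}{(N-3)+(N-1)k}.
\end{equation}
We know of no earlier proof of these three features for a model with a perfect fluid core.

The idea of a non-comoving surface is due to Fayos, Ja\'en, Llanta and Senovilla \cite{FJLS}. In four dimensions an FRW solution matches a Vaidya solution across a surface moving at speed $p/\rho$, and the possible end states for flat homogeneous cores, including black holes and evaporation, were catalogued in \cite{FST} (see also \cite{MO}). Generalized Vaidya exteriors were used with comoving surfaces in \cite{GJ}. What we add is the inhomogeneous cores, the scaling law with its universality, and a version of the model in which the initial data of the star determine its whole evolution.

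Section II contains the field equations, and Sec.~III the stability theorem. In Sec.~IV we attach the exterior and derive the critical behaviour. Section V discusses the scope of the results. The energy estimates are proved in Appendix A and the junction conditions in Appendix B.

\section{The Field Equations and the FRW Solutions in N Dimensions}

Put $n=N-1\ge3$, choose units with $G_{\mu\nu}=\frac12n(n-1)T_{\mu\nu}$, and define
\begin{equation}
\xi=\frac{2}{n-2+nk},\qquad q=(n-1)\xi-1=\frac{n(1-k)}{n-2+nk}.
\end{equation}
We shall use $n(1+k)\xi=2(1+\xi)$ and $1/\xi\ge\sqrt{n(n-2)k}>\sqrt k$. The exponent (\ref{gamma}) equals $(n-2)(1+\xi)$.

With slices orthogonal to the fluid and the areal radius $R$ as a coordinate, the metric is
\begin{equation}
ds^2=\alpha^2dt^2-\Gamma^{-2}(dR-\alpha U\,dt)^2-R^2d\Omega^2_{n-1}.
\end{equation}
Here $t$ is proper time at the centre. The fluid velocity is $e_0=\alpha^{-1}\partial_t+U\partial_R$, and the unit radial vector is $e_1=\Gamma\partial_R$. The mass function is defined by $\Gamma^2-U^2=1-M/R^{n-2}$; it differs from that of \cite{VW} by a constant factor. We regard radial functions as functions of $x\in\mathbb R^n$, with $R=|x|$, and write
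\[
\av f(x)=n\int_0^1f(rx)\,r^{n-1}dr
\]
for the mean of $f$ over the ball of radius $R$.

For a regular centre the Einstein--Euler equations reduce to the Misner--Sharp system \cite{MS},
\begin{gather}
\alpha=\left[\rho(t,0)/\rho\right]^{k/(1+k)},\qquad M=R^n\mu,\qquad\mu=\av\rho,\label{ms1}\\
e_0\rho=-(1+k)\rho\,\Theta,\qquad\Theta=U_{,R}+(n-1)U/R,\label{ms2}\\
e_0U=\Gamma^2\alpha_{,R}/\alpha-\tfrac12R\left[(n-2)\mu+nk\rho\right].\label{ms3}
\end{gather}
These imply
\begin{equation}\label{ms4}
e_0M=-nk\rho R^{n-1}U,\qquad e_0\Gamma=\Gamma U\alpha_{,R}/\alpha,
\end{equation}
which complete the equations in the $(t,R)$-plane. The angular equation then follows from the Bianchi identity. The initial values of $\rho$ and $\Theta$ are free, provided that $\rho>0$ and $\Gamma^2>0$.

Let $H=U/R=\av\Theta/n$ and $K=U_{,R}=\Theta-(n-1)H$. Then
\begin{equation}
\Gamma^2=1+R^2(H^2-\mu),\qquad Z\equiv\frac{\Gamma\Gamma_{,R}}{R}=HK+\tfrac12\left[(n-2)\mu-n\rho\right].
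\end{equation}
Multiply (\ref{ms3}) by $\alpha$ and apply $R^{1-n}\partial_RR^{n-1}$. Using $(R^n\mu)_{,R}=n\rho R^{n-1}$ and $k\alpha\rho_{,R}=-(1+k)\rho\alpha_{,R}$, we obtain the Raychaudhuri equation
\begin{equation}\label{ray}
\alpha e_0\Theta=\Gamma^2\Delta\alpha+Z\,x\cdot\nabla\alpha-\alpha\left[K^2+(n-1)H^2+n\rho/\xi\right],
\end{equation}
where $\nabla$ and $\Delta$ are Euclidean. By regularity at the centre, (\ref{ray}) is equivalent to (\ref{ms3}).

The collapsing FRW solutions are
\begin{equation}\label{frw}
ds^2=a^2\left[d\eta^2-d\chi^2-S(\chi)^2d\Omega^2_{n-1}\right],\qquad a=S(|\eta|/\xi)^{\xi},\qquad\rho=S(|\eta|/\xi)^{-2(1+\xi)},
\end{equation}
with $\eta<0$. For Type A, $S(\chi)=\chi$. For Type B, $S(\chi)=\sinh\chi$ or $\sin\chi$, with $|\eta|/\xi<\pi/2$ in the latter case.

\section{Stability of the Self-Similar Collapse of Perfect Fluid}

\subsection{Similarity variables}

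We use the central density as a clock, setting
\begin{equation}
\lambda(t)=\xi^{-1}\sqrt{\rho(t,0)},\qquad d\tau=\lambda\,dt,\qquad y=\lambda x .
\end{equation}
This removes the apparent instability caused by a shift of the collapse time. A hat denotes division by $\lambda$ for $\Theta,H,K$, and by $\lambda^2$ for $\rho,\mu,Z$. A subscript $0$ denotes the value at the centre. Define the perturbation $\Phi=(w,V,\theta)$ by
\begin{equation}
\hat\rho=\xi^2e^{(1+k)w},\qquad V=\nabla_yw,\qquad\hat\Theta=\theta-n\xi .
\end{equation}
Then $w_0=0$, $\alpha=e^{-kw}$ and $\Gamma^2=1+|y|^2(\hat H^2-\hat\mu)$. The Type A solution is $\Phi=0$, with $|y|=\chi/|\eta|$.

Equation (\ref{ms2}) at the centre gives
\begin{equation}\label{nu}
\nu\equiv\frac{d\ln\lambda}{d\tau}=1+\xi-\tfrac12(1+k)\theta_0 .
\end{equation}
Hence $\alpha e_0=\lambda D$, where $D=\partial_\tau+v\,y\cdot\nabla$ and $v=\nu+\alpha\hat H$. Equation (\ref{ms2}), its gradient, and (\ref{ray}) become
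\begin{equation}\label{sys}
\begin{aligned}
Dw&=\hat\Theta_0-\alpha\hat\Theta,\\
DV+\alpha\nabla\theta&=-\left[\nu+\alpha\hat K-k\alpha\hat\Theta-k\alpha\hat H\,y\cdot V\right]V,\\
D\theta+k\alpha\Gamma^2\,\nabla\cdot V&=-\nu\hat\Theta+k\alpha\left(k\Gamma^2|V|^2-\hat Z\,y\cdot V\right)-\alpha\left[\hat K^2+(n-1)\hat H^2+n\hat\rho/\xi\right].
\end{aligned}
\end{equation}
At $\Phi=0$ we have $v=\alpha=\Gamma=1$, $\hat H=\hat K=-\xi$ and $\hat Z=0$. The past sound cone of the singularity is $|y|=\sqrt k$.

\subsection{The linear modes}

The averages in (\ref{sys}) drop out at first order. Indeed, $\Gamma$, $\hat Z$ and $v$ multiply gradients of $\Phi$, and the first variation of $\hat K^2+(n-1)\hat H^2$ is $-2\xi\theta$. The linearized system is therefore
\begin{equation}\label{lin}
\begin{aligned}
(\partial_\tau+y\cdot\nabla)\binom w\theta&=\mathsf A\binom w\theta-\binom0{k\nabla\cdot V}+\theta_0\binom1{-1-\xi},\\
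(\partial_\tau+y\cdot\nabla)V+\nabla\theta&=-(1+nk\xi)V,
\end{aligned}
\qquad
\mathsf A=\begin{pmatrix}-nk\xi&-1\\-n\xi(1-k\xi)&\xi-1\end{pmatrix}.
\end{equation}
From $nk\xi=2-(n-2)\xi$ we get ${\rm tr}\,\mathsf A=q-2$ and $\det\mathsf A=-2q$. So $\mathsf A$ has eigenvalues $q$ and $-2$.

Let $a_i=(\Delta^iw,\Delta^i\theta)^T$, evaluated at $y=0$. Since $w_0=0$, Eq.~(\ref{lin}) gives the triangular system
\begin{equation}\label{jets}
\frac{d\theta_0}{d\tau}=-2\theta_0-k(\Delta w)_0,\qquad
\frac{da_i}{d\tau}=(\mathsf A-2i)\,a_i-\binom0{k(\Delta^{i+1}w)_0}\quad(i\ge1).
\end{equation}
Its growth rates are
\begin{equation}\label{spec}
-2,\qquad q-2i,\qquad-2-2i\qquad(i\ge1),
\end{equation}
and each is realized by a mode that is polynomial in $|y|^2$. The largest is $q-2$. It is negative exactly when
\begin{equation}\label{range}
N\ge5,\qquad\mbox{or}\qquad N=4\ \mbox{ and }\ k>1/9 .
\end{equation}

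Dividing (\ref{spec}) by $1+\xi$ gives the rates in logarithmic proper time. For $N=4$ the largest is $(1-9k)/[3(1+k)]$. To first order in $k$, these rates reproduce all the non-gauge modes in Eq.~(3.24) of \cite{MT}.

\subsection{Nonlinear stability}

Fix $L>\sqrt k$, and let $\|\cdot\|_j$ be the norm of the Sobolev space $H^j$ on the ball $|y|\le L$. By \emph{fluid data} we mean a number $\lambda(0)>0$ and smooth radial functions $w,\theta$ on this ball, with $w_0=0$.

\medskip
{\bf Theorem 1.} {\em There is an integer $s=s(N,k)$ with the following properties.

(a) Assume (\ref{range}) and let $0<\delta<2-q$. There are $\epsilon,C>0$ such that all fluid data with $\|\Phi(0)\|_s\le\epsilon$ have a smooth solution for all $\tau\ge0$. Any two such solutions satisfy
\begin{equation}\label{decay}
\|\Phi(\tau)\|_s\le Ce^{-\delta\tau}\|\Phi(0)\|_s,\qquad
\|\Phi(\tau)-\tilde\Phi(\tau)\|_{s-1}\le Ce^{-\delta\tau}\|\Phi(0)-\tilde\Phi(0)\|_{s-1}.
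\end{equation}
If $\Phi(0)$ depends differentiably in $H^s$ on a parameter, then $\Phi(\tau)$ does so in $H^{s-2}$, locally uniformly in $\tau$.

(b) If $N=4$ and $k<1/9$, there are $\epsilon_1>0$ and arbitrarily small fluid data whose solutions reach $\|\Phi\|_s=\epsilon_1$.}
\medskip

The proof is in Appendix A. The kink modes of \cite{Ha} are not in $H^s$, so they do not conflict with (a).

In case (a), Eq.~(\ref{nu}) gives
\begin{equation}\label{lam}
\lambda=\lambda_\infty e^{(1+\xi)\tau}\left[1+O(e^{-\delta\tau})\right],\qquad
\lambda_\infty=\lambda(0)\exp\Big[-\tfrac12(1+k)\int_0^\infty\theta_0\,d\tau\Big].
\end{equation}
The centre therefore becomes singular at a finite time $T$, with $\rho(t,0)\sim4/[n(1+k)(T-t)]^2$.

The outgoing null expansion has the sign of
\begin{equation}\label{W}
W\equiv\Gamma+U=1-\xi|y|+O(\epsilon e^{-\delta\tau}),
\end{equation}
where the error bound also holds for first derivatives in $\tau$ and $|y|$. The ingoing expansion is negative. If $L>1/\xi$, there is thus a single apparent horizon $|y|=y_{AH}(\tau)=1/\xi+O(\epsilon e^{-\delta\tau})$, with trapped spheres outside it. Its mass $(y_{AH}/\lambda)^{n-2}$ tends to zero as $t\to T$. So {\em in the range (\ref{range}), continuous self-similarity and an apparent horizon of vanishing mass develop from an open set of spherical data}.

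\section{Joining the Solutions to an Outgoing Null Fluid}

Outside the star we take the generalized Vaidya solution \cite{Hu}
\begin{equation}\label{ext}
ds^2=f\,du^2+2\,du\,dR-R^2d\Omega^2_{n-1},\qquad f=1-\frac{M_+}{R^{n-2}},\qquad M_+=M_B(u)-\frac{Q(u)}{R^\beta},
\end{equation}
with a fixed constant $0<\beta\le n-2$. Here $M_B$ is the Bondi mass. The source is a null fluid made of two parts:
\begin{itemize}
\item outgoing radiation, of density proportional to $-M_{+,u}/R^{n-1}$;
\item a part of density $\rho_+=\beta Q/(nR^{n+\beta})$, radial pressure $-\rho_+$ and tangential pressure $(1+\beta)\rho_+/(n-1)$.
\end{itemize}
Equation (\ref{ext}) is the general solution for this equation of state. The dominant energy condition holds if $Q\ge0$ and $M_{+,u}\le0$. The Vaidya solution is the case $Q=0$.

Let the surface $\Sigma$ of the star move into the fluid at a fixed speed $c$, where
\begin{equation}\label{c}
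k\le c\le1,\qquad c<1/\xi .
\end{equation}
Its tangent is $d/d\sigma=e_0-ce_1$. Appendix B shows that the joined metric is $C^1$, so that there is no shell, precisely when
\begin{equation}\label{jc}
M_+=M,\qquad\rho_+=\frac{c-k}{1+c}\,\rho,\qquad\frac{du}{d\sigma}=\frac{1+c}{W}\qquad\mbox{on }\Sigma .
\end{equation}
These conditions determine $M_B$ and $Q$. At retarded times before the initial surface we keep $M_B$ and $Q$ constant, so the star starts in a static, asymptotically flat exterior.

Two choices of $c$ are of special interest, and both are always allowed by (\ref{c}).
\begin{itemize}
\item For $c=k$ the exterior is pure Vaidya, as in \cite{VW}.
\item For $c=\sqrt k$, and for any larger allowed $c$, no sound wave enters the star through $\Sigma$. The whole spacetime is then determined by the data in the initial star (Appendix A).
\end{itemize}
For $c<\sqrt k$ the fluid data outside the initial surface prescribe the sound waves that $\Sigma$ sends inwards. The results below hold for every small choice of them.

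We check that the exterior is physical while $W\ge0$ on $\Sigma$. The core may be one of the solutions (\ref{frw}), or a solution of Theorem 1(a) with small $\epsilon$. Since $\Gamma/R\ge|H|$ and $c\ge k$,
\begin{equation}
\frac{d}{d\sigma}\ln(\rho R^{n+\beta})=-(1+k)\Theta-c\Gamma\frac{\rho_{,R}}{\rho}+(n+\beta)\Big(H-\frac{c\Gamma}{R}\Big)\le-\left[\beta+O(\epsilon)\right]|H|<0 .
\end{equation}
Thus $Q\ge0$ is non-increasing. Differentiating $M_+=M$ along $\Sigma$ and using (\ref{ms4}) and (\ref{jc}), we find for $R\ge R_\Sigma$
\begin{equation}\label{flux}
M_{+,u}=-\frac{nc(1+k)}{(1+c)^2}\left(\rho R^{n-1}W^2\right)_\Sigma+Q'(u)\left(R_\Sigma^{-\beta}-R^{-\beta}\right)\le0 .
\end{equation}
So the dominant energy condition holds.

Next, $R^{n-1}f_{,R}=(n-2)M_+-n\rho_+R^n$ is non-decreasing in $R$. It is positive on $\Sigma$, because $c<1/\xi$ is equivalent to $n(c-k)/(1+c)<n-2$, and $\mu/\rho=1+O(\epsilon)$. On $\Sigma$ we also have $f=(\Gamma-U)W$. Hence the exterior has no trapped spheres while $W>0$ on $\Sigma$.

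As in \cite{VW}, we measure a black hole by the mass on its horizon, $M_{BH}=R_H^{n-2}$. By (\ref{jc}) its final Bondi mass is
\begin{equation}
M_{BH}\left[1+\frac{n(c-k)}{\beta(1+c)}\,\frac{\rho}{\mu}\right],
\end{equation}
evaluated where $\Sigma$ crosses the horizon. At the threshold $\rho/\mu\to1$, so both masses have the same exponent.

\subsection{Type A solutions and their perturbations}

A star is specified by its fluid data and its initial radius $y_0/\lambda(0)$. We take $0<y_0<y_{AH}(0)$, so that no sphere is trapped initially.

\medskip
{\bf Theorem 2.} {\em Assume (\ref{range}) and (\ref{c}), and fix $L>1/\xi$. For small $\epsilon$ there is a Lipschitz function $y^*=c+O(\epsilon)$ of $\Phi(0)$, defined for $\|\Phi(0)\|_s\le\epsilon$, with the following properties.

(i) If $y_0<y^*$, the star evaporates completely in finite time. The curvature stays bounded and no trapped sphere forms.

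(ii) If $y_0=y^*$, a naked singularity of zero mass forms. The solution approaches the CSS solution given by $\Phi=0$ with surface $|y|=c$.

(iii) If $y_0>y^*$, a black hole forms.

Let the data depend differentiably on $P$, and let $d=y_0-y^*$ vanish at $P^*$. Then $d$ is differentiable at $P^*$. If the crossing is transversal, $d'(P^*)\ne0$, then as $P\to P^*$
\begin{equation}\label{scal}
M_{BH}\sim C_+|P-P^*|^{\gamma}\quad(d>0),\qquad
\rho_{\max}\sim C_-|P-P^*|^{-2\gamma/(N-3)}\quad(d<0).
\end{equation}
Here $\gamma$ is given by (\ref{gamma}), and $\rho_{\max}$ is the largest density attained in the star. The constants $C_\pm>0$ depend on the family, but the following combination does not:}
\begin{equation}\label{amp}
C_+^{2/(N-3)}\,C_-=\Big(\frac{c\xi}{1-c\xi}\Big)^{2(1+\xi)} .
\end{equation}

{\em Proof.} Write $y(\tau)$ for the radius of $\Sigma$. From $dR/dt=\alpha(U-c\Gamma)$ and Theorem 1,
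\begin{equation}\label{front}
\frac{dy}{d\tau}=vy-c\alpha\Gamma=y-c+h(\tau,y),\qquad|h|+|h_{,y}|\le C\epsilon e^{-\delta\tau}\quad(0\le y\le L).
\end{equation}

{\em The threshold.} The equation
\begin{equation}\label{fix}
y_c(\tau)=c-\int_\tau^\infty e^{\tau-\tau'}h\big(\tau',y_c(\tau')\big)\,d\tau'
\end{equation}
defines a contraction on continuous functions uniformly close to $c$. Its fixed point solves (\ref{front}), and $y_c=c+O(\epsilon e^{-\delta\tau})$. Set $y^*=y_c(0)$. By (\ref{decay}), $y^*$ is Lipschitz.

Along a differentiable family, the difference quotients of $h$ converge by Theorem 1(a) and are $O(e^{-\delta\tau})$. Dominated convergence in (\ref{fix}), together with the contraction property, shows that $y^*$ is differentiable in $P$.

Any other solution of (\ref{front}) obeys, as long as $0\le y\le L$,
\begin{equation}\label{dev}
y-y_c=d\,\exp\Big(\tau+\int_0^\tau g\,d\tau'\Big),\qquad|g|\le C\epsilon e^{-\delta\tau},
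\end{equation}
where $g$ is the mean of $h_{,y}$ between $y_c$ and $y$.

{\em Case $d<0$.} By (\ref{dev}), $y$ reaches $0$ at a finite time $\tau_e$. Until then $y<y_c$, so $W$ is bounded below by a positive constant and $u$ stays finite. The exterior curvature is built from $M_+/R^n$, $\rho_+$ and $M_{+,u}/R^{n-1}$. By (\ref{jc}) and (\ref{flux}), each of these is $O(\rho_{\max})$. Both $M_B$ and $Q$ tend to zero, and the spacetime continues as Minkowski space.

{\em Case $d=0$.} Now $y\to c$ and $W\to1-c\xi>0$ on $\Sigma$. The density diverges as $t\to T$, while $u$ tends to a finite value $u^*$. By (\ref{lam}) and (\ref{jc}),
\[
R_\Sigma\sim\frac{c(1+\xi)(1-c\xi)}{1+c}\,(u^*-u).
\]
Hence $M_B/(u^*-u)^{n-2}$ and $Q/(u^*-u)^{n-2+\beta}$ tend to their values in the CSS solution.

Light emitted from the centre obeys $d|y|/d\tau=v|y|+\alpha\Gamma\ge1/2$. It therefore crosses $\Sigma$ and reaches infinity with $u<u^*$. So unbounded curvature is seen from infinity within a finite retarded time.

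{\em Case $d>0$.} By (\ref{dev}), $y$ reaches $y_{AH}$ at a finite time $\tau_e$. There, by (\ref{W}) and (\ref{front}), $dW/d\tau=-(1-c\xi)+O(\epsilon)<0$ along $\Sigma$. So $W$ has a simple zero, and (\ref{jc}) gives $u\to\infty$. Future null infinity is thus complete.

The exterior extends regularly past $\tau_e$ (Appendix B). Along an outgoing ray, $R$ is linear in the affine parameter, with slope proportional to the value of $W$ at emission. Rays emitted before $\tau_e$ reach infinity, and those emitted just after it are trapped. The ray emitted at $\tau_e$ is the event horizon, with constant radius $R_H=y_{AH}(\tau_e)/\lambda(\tau_e)$.

{\em Scaling.} Let $P\to P^*$. Equation (\ref{dev}) shows that $\tau_e\to\infty$, and that $y-y_c\to0$ at each fixed $\tau$. By (\ref{decay}) and dominated convergence,
\[
\exp\int_0^{\tau_e}g\,d\tau\to\Lambda\equiv\exp\int_0^\infty h_{,y}(\tau,y_c)\,d\tau,\qquad\lambda(\tau_e)\,e^{-(1+\xi)\tau_e}\to\lambda_\infty,
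\]
with both limits evaluated at $P^*$. At $\tau_e$, the difference $y-y_c$ tends to $1/\xi-c$ if $d>0$ and to $-c$ if $d<0$. This fixes $e^{-\tau_e}$ through (\ref{dev}). Also $\rho_{\max}\sim\xi^2\lambda(\tau_e)^2$, because $\lambda$ grows exponentially and $w\to0$. Therefore
\begin{equation}
R_H\sim\frac1{\xi\lambda_\infty}\Big(\frac{\Lambda d}{1/\xi-c}\Big)^{1+\xi},\qquad
\rho_{\max}\sim\xi^2\lambda_\infty^2\Big(\frac{\Lambda|d|}{c}\Big)^{-2(1+\xi)} .
\end{equation}
Since $d\sim d'(P^*)(P-P^*)$, Eqs.~(\ref{scal}) and (\ref{amp}) follow. $\Box$

\medskip
The exponent is independent of the family, of its regular parametrization, and of $c$ and $\beta$. For $N=4$ it is $3(1+k)/(1+3k)$, which equals $2$ for radiation and $3/2$ for a stiff fluid. The displacement (\ref{dev}) of the surface is the single growing mode of the renormalization group picture \cite{KHA}.

\subsection{Type B solutions}

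For the homogeneous cores (\ref{frw}) the whole transition can be written in closed form. This holds for all $N\ge4$ and $0<k\le1$, without the restriction (\ref{range}). The addition formula for $S$ gives
\begin{equation}
W=\frac{S(|\eta|/\xi-\chi)}{S(|\eta|/\xi)} .
\end{equation}
A surface starting at $(\eta_0,\chi_0)$, with $0<\chi_0<|\eta_0|/\xi$, follows
\[
\chi=P+c|\eta|,\qquad P=\chi_0-c|\eta_0| .
\]
If $P>0$, it meets the apparent horizon at $\chi=|\eta|/\xi=P/(1-c\xi)$. If $P<0$, it reaches the centre at $|\eta|=|P|/c$. The three cases of the preceding proof apply with $P^*=0$, and
\begin{equation}\label{exact}
M_{BH}=\Big[S\Big(\frac{P}{1-c\xi}\Big)\Big]^{\gamma}\quad(P>0),\qquad
\rho_{\max}=\Big[S\Big(\frac{|P|}{c\xi}\Big)\Big]^{-2(1+\xi)}\quad(P<0).
\end{equation}
As $P\to0$ these reproduce (\ref{scal}) and (\ref{amp}). The threshold star has $\chi_0=c|\eta_0|$, so its initial radius and mass are nonzero.

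Thus {\em Type B cores form black holes of arbitrarily small mass, with the same exponent as Type A cores, although they are not self-similar}. The gap reported in \cite{VW} comes from holding the surface at a fixed comoving radius.

\section{Concluding Remarks}

The self-similar solution of \cite{VW} is an attractor of smooth spherical collapse in the range (\ref{range}), and for $N=4$ the bound $1/9$ cannot be lowered. This answers the stability question left open in \cite{MT}. Once the surface is allowed to radiate the fluid away, the same solution becomes the core of a true critical solution. The relevant property is then {\em asymptotic self-similarity at the threshold}. No exact symmetry of the collapsing solutions is needed for the mass to start from zero.

The results have three limitations. They assume spherical symmetry and, apart from Sec.~IV\,B, data close to the Type A solution. The borderline case $N=4$, $k=1/9$ of Theorem 1 is not decided. Finally, Theorem 1 concerns the Einstein--Euler equations alone, but Theorem 2 concerns stars whose surface converts fluid into null fluid. It does not determine the exponent of Evans--Coleman collapse \cite{EC,CP}, which has a different critical solution.

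\section*{Appendix A: The Energy Estimates}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

We prove Theorem 1. High derivatives are damped by the dilation in $D$, and the remaining Taylor coefficients obey ordinary differential equations. This strategy is familiar from work on blow-up in fluids \cite{BSV}.

{\em 1. Local solutions.} For a multi-index $I$,
\[
\partial^I\av f=n\int_0^1(\partial^If)(ry)\,r^{n-1+|I|}dr .
\]
So averaging is bounded on each $H^j$ and $C^j$ of the ball. The coefficients and right-hand sides of (\ref{sys}) are smooth functions of $y$, $\Phi$, $\av\theta$, $\av{\hat\rho}$ and $\theta_0$, and contain no derivatives of $\Phi$.

The system is symmetric hyperbolic, with symmetrizer ${\rm diag}(1,k\Gamma^2,1)$. Its radial characteristic speeds are $v|y|$ and $v|y|\pm\sqrt k\,\alpha\Gamma$. For small $\Phi$ they are positive at $|y|=L$, so no boundary condition is needed. For $s>n/2+1$, the standard iteration \cite{Ma} gives a unique smooth radial solution, which continues as long as $\|\Phi\|_s$ stays small.

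The constraints are preserved. The first equation of (\ref{sys}) at $y=0$ keeps $w_0=0$. Its gradient and the second equation give $|D(V-\nabla w)|\le C|V-\nabla w|$. We therefore obtain a solution of (\ref{ms1})--(\ref{ms3}).

{\em 2. High derivatives.} For $1\le j\le s$ put
\[
E_j=\sum_{|I|=j}\int_{|y|\le L}\left(|\partial^Iw|^2+k\Gamma^2|\partial^IV|^2+|\partial^I\theta|^2\right)d^ny .
\]
Apply $\partial^I$ to (\ref{sys}). The terms containing $\theta_0$ in (\ref{lin}) disappear, and $[\partial^I,y\cdot\nabla]=j\,\partial^I$.

The acoustic terms combine into $-2k\alpha\Gamma^2\,\nabla\cdot(\partial^I\theta\,\partial^IV)$. After integration by parts, the total boundary term is non-positive, because $vL>\sqrt k\,\alpha\Gamma$. The transport term contributes $nE_j$ to leading order. The constant matrices in (\ref{lin}) contribute at most $C_0E_j$, with $C_0$ depending only on $n$ and $k$.

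Every other term contains a nonlinear remainder, or a derivative or commutator of a perturbed coefficient. By the Sobolev product and commutator inequalities, these terms are $O(\|\Phi\|_s^3)$. Hence, with a prime for $d/d\tau$,
\[
E_j'\le(n-2j+C_0)E_j+C\|\Phi\|_s^3 .
\]
Choose $m\ge2$ with $4m\ge n+C_0+6$, and put $s=2m+n+2$. Then $E=\sum_{j=2m}^sE_j$ satisfies
\begin{equation}\label{A1}
E'\le-6E+C\|\Phi\|_s^3 .
\end{equation}

{\em 3. Taylor coefficients.} Let $J=(\theta_0,a_1,\dots,a_{m-1})$. By Sobolev embedding, the derivatives of $\Phi$ of order $2m$ are bounded pointwise by $CE^{1/2}$. Since $w,\theta$ are radial and $V=\nabla w$, the lower derivatives at the centre are determined by $J$ and $(\Delta^mw)_0$. Taylor's theorem then shows that $\|\Phi\|_s^2$ is comparable to $|J|^2+E$.

Keeping the nonlinear terms in (\ref{jets}), we have
\begin{equation}\label{A2}
J'=\mathsf MJ+O(E^{1/2})+O(\|\Phi\|_s^2).
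\end{equation}
Here $\mathsf M$ is constant and block triangular, with the eigenvalues (\ref{spec}) for $i\le m-1$. The term $O(E^{1/2})$ comes from $(\Delta^mw)_0$.

{\em 4. Stability.} Let $\delta<\delta_1<2-q$, and note that $2-q\le2$. Choose an inner product for which $J\cdot\mathsf MJ\le-\delta_1|J|^2$, and put $\mathcal E=|J|^2+BE$. For a large constant $B$, Young's inequality absorbs the cross term $C|J|E^{1/2}$. Then (\ref{A1}) and (\ref{A2}) give
\begin{equation}\label{A3}
\mathcal E'\le-(\delta+\delta_1)\mathcal E+C\mathcal E^{3/2} .
\end{equation}
For small data this yields $\mathcal E(\tau)\le e^{-2\delta\tau}\mathcal E(0)$. Global existence and the first bound in (\ref{decay}) follow.

{\em 5. Dependence on the data.} The difference $\Psi=\Phi-\tilde\Phi$ satisfies a system with the principal part of (\ref{sys}) at $\Phi$ and the zeroth-order terms of (\ref{lin}). The remainder is bounded in $H^{s-1}$ by $C\epsilon\|\Psi\|_{s-1}$; one derivative is lost through $\nabla\tilde\Phi$. Repeating steps 2--4 with $s-1$ in place of $s$ gives (\ref{A3}) with $C\epsilon\mathcal E$ as its last term. This proves the second bound in (\ref{decay}).

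For a differentiable family, the difference quotients are thus bounded in $H^{s-1}$, and their time derivatives in $H^{s-2}$. By compactness, subsequences converge in $H^{s-2}$, locally uniformly in $\tau$. Every limit solves the linearized initial value problem, whose solution is unique by the same estimate. So the quotients converge, and (a) is proved.

The difference estimate can also be run inside a surface moving as in (\ref{front}). The boundary term is non-positive when $c\ge\sqrt k$, and the averages and central values involve only the interior. By Gronwall's inequality, two sets of fluid data that agree in the initial star then give the same solution throughout the star, as claimed in Sec.~IV.

{\em 6. Instability.} For $N=4$ and $k<1/9$ we have $2<q<3$. So $q-2$ is the only eigenvalue of $\mathsf M$ that is not negative. Split $J$ into the unstable component $z$ and the stable part $J_-$. Put $\mathcal E_-=|J_-|^2+BE$, with an inner product adapted to the stable part.

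For large $B$, Eqs.~(\ref{A1}) and (\ref{A2}) give constants $c_1,\epsilon_1>0$ such that
\[
(z^2-\mathcal E_-)'\ge c_1(z^2+\mathcal E_-)\qquad\mbox{while }\|\Phi\|_s\le\epsilon_1 .
\]
Take as data any small nonzero multiple of the growing polynomial mode, for which $\mathcal E_-=0$. Then $z^2-\mathcal E_-$ grows exponentially until $\|\Phi\|_s=\epsilon_1$. This proves (b). $\Box$

\section*{Appendix B: The Junction Conditions in Null Coordinates}
\renewcommand{\theequation}{B.\arabic{equation}}\setcounter{equation}{0}

On $\Sigma$ let $X=e_0-ce_1$ and $\ell=(e_0+e_1)/(1+c)$. Then $\ell$ is null, $g(X,\ell)=1$ and $g(X,X)=1-c^2$. Let $\zeta$ be the affine parameter along the radial null geodesics tangent to $\ell$, with $\zeta=0$ on $\Sigma$. On either side the metric takes the form
\begin{equation}
ds^2=F\,d\sigma^2+2\,d\sigma\,d\zeta-R^2d\Omega^2_{n-1}.
\end{equation}
This also covers the null surface $c=1$. The joined metric is $C^1$ exactly when $R$, $b\equiv R_{,\zeta}$, $F$ and $F_{,\zeta}$ agree at $\zeta=0$.

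{\em Interior.} On $\Sigma$ we have $b=W/(1+c)$ and $F=1-c^2$. Since $\nabla_X\ell=\frac12F_{,\zeta}\ell$,
\begin{equation}\label{B2}
\dot b=\nabla^2R(X,\ell)+\tfrac12bF_{,\zeta},
\end{equation}
where a dot denotes $d/d\sigma$. Equations (\ref{ms1})--(\ref{ms4}) give the Hessian of $R$:
\[
\nabla^2R(e_0,e_0)=-\tfrac R2\left[(n-2)\mu+nk\rho\right],\qquad
\nabla^2R(e_0,e_1)=0,\qquad
\nabla^2R(e_1,e_1)=\tfrac R2\left[(n-2)\mu-n\rho\right].
\]
Therefore
\begin{equation}\label{B3}
\nabla^2R(X,\ell)=-\frac R2\Big[(n-2)\mu-n\,\frac{c-k}{1+c}\,\rho\Big].
\end{equation}

{\em Exterior.} Agreement of $R$ and $b$ requires $R=R_\Sigma+b\zeta$ and $du=d\sigma/b$. The latter is the third condition in (\ref{jc}). Substituting into (\ref{ext}) gives
\begin{equation}\label{B4}
F=\frac f{b^2}+\frac{2(\dot R_\Sigma+\dot b\,\zeta)}b .
\end{equation}
Since $\dot R_\Sigma=U-c\Gamma$, we have $F=1-c^2$ on $\Sigma$ exactly when $f=\Gamma^2-U^2$. This is the condition $M_+=M$.

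Differentiating (\ref{B4}) in $\zeta$ gives $\dot b=-\frac12f_{,R}+\frac12bF_{,\zeta}$, where $f_{,R}=R[(n-2)\mu-n\rho_+]$ on $\Sigma$. Comparison with (\ref{B2}) and (\ref{B3}) shows that $F_{,\zeta}$ is continuous exactly when $\rho_+=(c-k)\rho/(1+c)$. This proves (\ref{jc}) wherever $b\ne0$.

{\em The horizon.} Equation (\ref{B4}) also gives $F_{,\zeta\zeta}=f_{,RR}$. The right-hand side is smooth in $(\sigma,\zeta)$ for $R>0$, because $M_B$ and $Q$ are smooth functions of $\sigma$. The values of $F$ and $F_{,\zeta}$ at $\zeta=0$ are the smooth interior ones. Hence $F$ is smooth through the simple zero of $b$. This extends the exterior and the matching across the event horizon, as in Israel's extension of the Vaidya metric \cite{Is}.

The inequality (\ref{flux}) persists just beyond the horizon, because $Q'(u)=b\,\dot Q$ and $R-R_\Sigma=b\zeta$ change sign together.

\end{document}
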